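\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\e{\varepsilon}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title[Slow migration of droplets]{Slow migration of droplets for the\\ thin-film equation with a precursor film}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the no-slip thin-film equation with disjoining pressure, on a one- or two-dimensional substrate, as the thickness $\e$ of the precursor film tends to zero. Formal asymptotics going back to Glasner and Witelski predict that an array of droplets is governed by ordinary differential equations for positions and masses. We prove this prediction, for every weak solution with well-prepared data, on the time scale $\e^{-2}|\log\e|$ on which the droplets travel distances of order one, up to any time before their first collision. The positions are determined with an algebraically small error, and the exchange of mass is shown to be a lower order effect, given by the law of Ostwald ripening. The proof combines a relative energy estimate near the family of droplet configurations with a nonlinear version of the projection on the adjoint translation mode.
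\end{abstract}

\maketitle

\section{Introduction}

A thin liquid layer on a substrate that it wets only partially breaks up into droplets, which remain connected by a film of molecular thickness. Each droplet is almost in equilibrium, but the array is not, and it coarsens on a very long time scale. Small droplets lose mass to larger ones through the film, as in Ostwald ripening. At the same time the droplets move, and may collide.

The standard model is the {\it thin-film equation} with no-slip mobility,
\begin{equation}\label{tfe}
 \partial_t h=\dv(h^3\nabla p),\qquad p=-\Delta h+\frac1\e\,U'\Bigl(\frac h\e\Bigr),
\end{equation}
for the height $h>0$ of the liquid over a substrate of dimension $d\in\{1,2\}$; see \cite{BGW,ODB}. The potential $U$ has its minimum at $1$, so that $\e$ is the thickness of the precursor film. We normalize it by $U(1)=0$ and $U(\infty)=1/2$. The prototypes are the van der Waals--Born and the Lennard-Jones potentials
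\begin{equation}\label{proto}
 U(s)=\frac1{s^3}-\frac3{2s^2}+\frac12,\qquad
 U(s)=\frac1{6s^8}-\frac2{3s^2}+\frac12 .
\end{equation}

Formally, for $\e=0$ any union of disjoint paraboloids with contact slope $1$ is at rest. A droplet over the ball $B_j$ of centre $X_j$ and radius $R_j$ has pressure $P_j=d/R_j$. For $\e>0$, differences of pressure drive through the film a flux $-\e^3\nabla\bar p$, where $\bar p$ is harmonic outside the balls and equals $P_j$ on $B_j$. The expected laws for the masses $\mathfrak m_j$ and the positions are
\begin{equation}\label{formal}
 \frac{d\mathfrak m_j}{dt}\approx\e^3\int_{\partial B_j}\partial_\nu\bar p,\qquad
 \frac{dX_j}{dt}\approx\frac{\kappa\,\e^2}{\log(1/\e)}\,\frac1{|B_j|}\int_{\partial B_j}(x-X_j)\,\partial_\nu\bar p,
\end{equation}
with a constant $\kappa>0$ depending on $U$. Thus a droplet should move against the flux, and much faster than its size changes.
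\vskip.15cm

Let us review what is known. In one dimension, the reduced system was derived by Glasner and Witelski \cite{GW03,GW05} from solvability conditions, and used to predict coarsening rates. Migration on a two-dimensional substrate was analyzed by Pismen and Pomeau \cite{PP}, by Glasner \cite{Gl} with matched asymptotic expansions, and by Glasner, Otto, Rump and Slep\v cev \cite{GORS} with a variational reduction. The same type of model has since been derived for slipping and for volatile films \cite{Ki,JW}. All these derivations are formal.

On the rigorous side, Otto, Rump and Slep\v cev \cite{ORS} proved a time-averaged upper bound on the coarsening rate for linear mobility. Such a bound concerns the energy and does not follow individual droplets. A justification of the reduced system was pursued, for $d=1$, by Kitavtsev, Recke and Wagner, who constructed an approximate invariant manifold \cite{KRW11} and studied the spectrum of the linearization at one droplet \cite{KRW12}. To our knowledge, it has remained open in both dimensions whether solutions of \eqref{tfe} follow \eqref{formal}.

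Projection on a family of approximate steady states is a classical tool for slow motion \cite{CP,FH}, but it is not easily applied here. The equation is quasilinear, and the mobility drops by a factor $\e^3$ across a layer of width $\e$. A linearization at a given profile is therefore accurate only while the contact lines are known up to $o(\e)$. Moreover, the motion changes the energy only at lower order, so the limit dynamics of the positions is not a gradient flow of the limit energy. Finally, for $d=2$ we have to work with weak solutions, with no pointwise control uniform in $\e$.
\vskip.15cm

In this article we prove both laws in \eqref{formal}, for $d=1$ and $d=2$. The argument has three parts:\par
\indent {\bf i.} we show that a relative energy controls the distance from the family of droplet configurations;\\
\indent {\bf ii.} we use the dissipation to compare the pressure with $\bar p$, and to show that the relative energy stays small;\\
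\indent {\bf iii.} we test the equation with an approximate adjoint translation mode, written as a function of the {\it height} of the solution, so that it follows the true contact line.
\vskip.15cm

Several ingredients have precedents. In part {\bf i}, we complete the square with a vector field, as Fischer, Laux and Simon \cite{FLS} do for the Allen--Cahn equation. Here the resulting functional has no sign, and its coercivity is a local, diffuse counterpart of the quantitative Saint-Venant inequality of Brasco, De Philippis and Velichkov \cite{BDV}; we prove it directly. The adjoint mode in part {\bf iii} is the one used formally in \cite{GW03} for $d=1$. Nonlinear functions of the height were used to track an apparent contact line, in the different problem of spreading with small slip, by Giacomelli and Otto \cite{GO} and by Delgadino and Mellet \cite{DM}.

The number of droplets is fixed, and the result holds on the time scale of migration as long as the droplets of the reduced system are apart. We do not describe the merging of two droplets, nor the longer times $\e^{-3}$ on which the masses change by an amount of order one.

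The plan is the following. Section \ref{S:main} contains the hypotheses and the main result, Theorem \ref{thm}. In Section \ref{S:est} we introduce the relative energy and derive estimates at fixed time for the film and for the pressure. In Section \ref{S:law} we construct the test function and prove the theorem. The coercivity of the relative energy, used in both sections, is established in Section \ref{S:coer}.

\section{The reduced system for positions and masses}\label{S:main}

Let $d\in\{1,2\}$ and let $\T=\R^d/L\mathbb Z^d$. Integrals and norms with no indication of the domain are taken on $\T$. We assume that $U\in C^\infty(0,\infty)$ has the following properties, which hold for both potentials in \eqref{proto}.
\vskip.15cm

{\bf H1.} $U(1)=0$, $U''(1)>0$, and $(s-1)U'(s)>0$ for $s\neq1$.
\vskip.15cm

{\bf H2.} $U(\infty)=1/2$, and $|U'(s)|\le Cs^{-3}$, $|U''(s)|\le C$ for $s\geq1$.
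\vskip.15cm

{\bf H3.} $s^{-3}\le CU(s)$, $U(s)\le C|U'(s)|$ and $U''(s)\geq-C$ for $s\le1/2$.
\vskip.15cm

The value $1/2$ can always be achieved by rescaling $x$ and $t$. We set
\begin{equation*}
 \kappa:=\int_1^\infty\frac{s-1}{s^3\sqrt{2U(s)}}\,ds,\qquad
 c_1:=\int_1^\infty\bigl(1-\sqrt{2U(s)}\bigr)\,ds .
\end{equation*}
For the first potential in \eqref{proto}, $\kappa=\sqrt3-1$. The energy is
\begin{equation*}
 E(h):=\int\tfrac12|\nabla h|^2+W(h),\qquad W(h):=U(h/\e),
\end{equation*}
with $W(h)=+\infty$ for $h\le0$.

\subsection*{Weak solutions}
Let $E(h_0)<\infty$. A {\sf weak solution} with datum $h_0$ is a function $h\in C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^2)$ such that $h(0)=h_0$, $p(t)\in H^1$ for a.e.\ $t$, \eqref{tfe} holds in the sense of distributions, and
\begin{equation}\label{ei}
 E(h(t))+\int_0^t\!\!\int h^3|\nabla p|^2\le E(h_0)\qquad\text{for all }t\geq0 .
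\end{equation}
Two consequences will be used. First, $\min h(t)>0$ for a.e.\ $t$, because $H^2\subset C^{0,3/4}$ and $h^{-3}$ is integrable. Second, $h^3\nabla p\in L^2_{\rm loc}(L^{4/3})$ and $h\in L^2_{\rm loc}(W^{1,4})$. Hence, mollifying in $x$, we get the chain rule
\begin{equation}\label{chain}
 \frac d{dt}\int\zeta\,F(h)=\int\partial_t\zeta\,F(h)-\int h^3\,\nabla\bigl(\zeta F'(h)\bigr)\cdot\nabla p
\end{equation}
whenever $F'$ is bounded and Lipschitz, and $\zeta$ is smooth in $x$ and absolutely continuous in $t$.

Weak solutions are given by the usual energy--entropy method \cite{BF,EG,Gr}. We recall the argument, so that the class is seen to be non-empty.

\begin{proposition}
Every $h_0$ with $E(h_0)<\infty$ is the datum of a weak solution.
\end{proposition}

\begin{proof}
Replace $h^3$ by $a_n(h)=\min\{\max\{h,1/n\},n\}^3$, and $W$ by the $C^1$ function $W_n$ which equals $W$ for $h\geq1/n$ and is affine for $h\le1/n$. Then $W_n'$ is Lipschitz, $W_n''\geq-C$ and $0\le W_n\le W+Cn^{-2}$, with $C$ depending on $\e$. The Galerkin method gives a solution $h_n$ of this non-degenerate problem satisfying the energy inequality. Testing with $\int_1^{h_n}ds/a_n(s)$ bounds $\Delta h_n$ in $L^2_{\rm loc}(L^2)$, since $h_0^{-1}+h_0^2$ is integrable. The fluxes are bounded in $L^2_{\rm loc}(L^{4/3})$.

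By the Aubin--Lions lemma, a subsequence converges to some $h$ in $C_{\rm loc}(L^2)$, and uniformly in $x$ for a.e.\ $t$. By Fatou's lemma $E(h(t))<\infty$, so $\min h(t)>0$ for a.e.\ $t$. On a bounded time interval, Egorov's theorem shows that, outside a set of times of arbitrarily small measure, $h_n$ is bounded above and away from zero for large $n$. There $p_n\rightharpoonup p$ in $L^2(H^1)$. Thus the weak $L^2$ limit of $a_n(h_n)^{1/2}\nabla p_n$ is $h^{3/2}\nabla p$, and we can pass to the limit in the equation and in the energy inequality.
\end{proof}

\subsection*{Droplet configurations}
Fix radii $R_1,\dots,R_N>0$ and put $P_j:=d/R_j$. We call $X=(X_1,\dots,X_N)\in\T^N$ {\sf admissible} if the balls $B_j=B(X_j,R_j)$ have embedded and pairwise disjoint closures. In this case we set $B:=\bigcup B_j$, $\Omega:=\T\setminus\overline B$, and
\begin{equation*}
 \bar h_X(x):=\sum_j\frac{(R_j^2-|x-X_j|^2)_+}{2R_j}.
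\end{equation*}
The $j$-th droplet has mass $M_j:=R_j|B_j|/(d+2)$. Let $\bar p_X$ be the continuous function which is harmonic in $\Omega$ and equals $P_j$ on $B_j$. With $\nu$ the outer normal to $B_j$, and derivatives taken from $\Omega$, define
\begin{equation*}
 \mathcal Q_j(X):=\int_{\partial B_j}\partial_\nu\bar p_X,\qquad
 \mathcal V_j(X):=\frac1{|B_j|}\int_{\partial B_j}(x-X_j)\,\partial_\nu\bar p_X .
\end{equation*}
After pulling back to a fixed domain, Schauder theory shows that $\bar p_X$ is smooth in $\overline\Omega$ and depends smoothly on $X$. In particular $\mathcal Q$ and $\mathcal V$ are smooth. The reference level for the energy is
\begin{equation*}
 \mathcal G_\e:=\sum_j|B_j|\Bigl(\frac1{d+2}-\e\,c_1P_j\Bigr).
\end{equation*}

\begin{theorem}\label{thm}
Assume {\bf H1-2-3} and let $3/4<\alpha<7/8$. Let $Y$ be a solution of
\begin{equation}\label{limit}
 \frac{dY_j}{ds}=\kappa\,\mathcal V_j(Y),\qquad Y(0)=X^0,
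\end{equation}
which is admissible for $0\le s\le T$, and set $T_\e:=T\e^{-2}\log(1/\e)$. Then there are $C,\e_0>0$ with the following property. Let $\e<\e_0$, and let $h$ be any weak solution of \eqref{tfe} whose datum satisfies
\begin{equation}\label{data}
 \|h_0-\bar h_{X^0}\|_{L^2}\le\e^\alpha,\qquad
 E(h_0)-\int\bar p_{X^0}(h_0-\e)\le\mathcal G_\e+\e^{2\alpha}.
\end{equation}
Then there is an absolutely continuous admissible curve $X(t)$ such that, for all $t\in[0,T_\e]$,
\begin{equation}\label{res1}
 \|h(t)-\bar h_{X(t)}\|_{L^2}\le C\e^\alpha,\qquad |X(t)-Y^\e(t)|\le C\e^{\alpha-3/4}.
\end{equation}
Here $Y^\e$ is the solution of
\begin{equation}\label{law}
 \Bigl(\log\frac{R_j}\e+c_*\Bigr)\frac{dY_j^\e}{dt}=\kappa\,\e^2\,\mathcal V_j(Y^\e),\qquad Y^\e(0)=X^0,
\end{equation}
and the constant $c_*$, given in \eqref{cstar}, depends only on $U$ and $d$. Moreover, the masses $\mathfrak m_j(t):=\int_{B(X_j(t),R_j)}h(x,t)\,dx$ satisfy
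\begin{equation}\label{res2}
 \Bigl|\mathfrak m_j(t)-\mathfrak m_j(0)-\e^3\int_0^t\mathcal Q_j(X(s))\,ds\Bigr|\le C\e^{\alpha-3/4}\,\e\log(1/\e).
\end{equation}
\end{theorem}

The integral term in \eqref{res2} is of order $\e\log(1/\e)$, so both laws hold with relative error $O(\e^{\alpha-3/4})$. Explicit data satisfying \eqref{data} are given in Example \ref{ex:data}. We do not claim that the exponent $3/4$ is optimal.

In the time $s=\e^2t/\log(1/\e)$, system \eqref{law} is a perturbation of \eqref{limit} of size $1/\log(1/\e)$. By Gronwall's lemma $Y^\e$ exists on $[0,T_\e]$ and stays that close to $Y$. Hence the theorem has the following consequence.

\begin{corollary}
Under the assumptions of Theorem \ref{thm},
\begin{equation*}
 \sup_{0\le s\le T}\bigl\|h\bigl(s\,\e^{-2}\log(1/\e)\bigr)-\bar h_{Y(s)}\bigr\|_{L^2}\le\frac C{\log(1/\e)} .
\end{equation*}
\end{corollary}

\begin{example}\rm
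Let $d=1$, number the droplets from left to right, and let $g_j$ be the gap between $B_j$ and $B_{j+1}$. Then
\begin{equation*}
 \mathcal Q_j=\frac{P_{j+1}-P_j}{g_j}-\frac{P_j-P_{j-1}}{g_{j-1}},\qquad
 \mathcal V_j=\frac12\Bigl(\frac{P_{j+1}-P_j}{g_j}+\frac{P_j-P_{j-1}}{g_{j-1}}\Bigr),
\end{equation*}
and we recover the system of \cite{GW03,GW05}. Take $N=3$, $R_1=R_2<R_3$ and $g_2=g_3$. This symmetry is preserved by \eqref{limit}, and $(g_2^2)'=\kappa(P_1-P_3)>0$, so the gap $g_1$ closes in finite time. Thus, for small $\e$, the two smaller droplets of the solution to \eqref{tfe} come closer than any prescribed distance while their masses change only by $O(\e\log(1/\e))$.
\end{example}

\section{Estimates near a droplet configuration}\label{S:est}

Fix a compact neighbourhood $\mathcal K$ of $Y([0,T])$ and $0<r<\min R_j$ such that, for $X\in\mathcal K$, the balls $B(X_j,R_j+3r)$ are embedded and disjoint. From now on $\e$ is small, and the constants in $\lesssim$ and $O(\cdot)$ do not depend on $\e$, $h$, $t$ or $X\in\mathcal K$. We use the scales
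\begin{equation*}
 \ell:=\log(1/\e),\qquad\delta:=\e^\alpha,\qquad\lambda:=\e^{3/4},\qquad\theta:=\delta/\lambda .
\end{equation*}
Note that $\delta^2=\e^{3/2}\theta^2$, $\theta>\e^{1/8}$, and $\theta\ell^n\to0$ for every $n$. Since $d\le2$, we have $W^{1,1}\subset L^2$, $H^1\subset L^n$ for every finite $n$, and $\|g\|_{L^3}^3\lesssim\|g\|_{L^2}^2\|g\|_{H^1}$.

\subsection*{The relative energy}
Let $\sigma(h):=\sqrt{2W(h)}$ for $h\geq\e$ and $\sigma(h):=0$ for $h\le\e$. This function is nondecreasing with values in $[0,1)$. Put
\begin{equation*}
 \mu:=1-\sigma^2,\qquad u=\Phi(h):=\int_\e^h\sigma(s)\,ds,\qquad\hat h:=\max\{h,\e\}.
\end{equation*}
Hypotheses {\bf H1-2-3} give the following bounds, which we often use without mention:
\begin{equation}\label{elem}
\begin{aligned}
 &h\le3\e:&&|h-\e|\lesssim\e\sqrt W,\quad(h-\e)^2h^{-3}\lesssim W/\e,\quad u\lesssim\e\sigma^2;\\
 &h\geq2\e:&&\sigma\gtrsim1,\quad h\lesssim u;\\
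 &h>0:&&0\le(h-\e)_+-u\lesssim\e\sigma,\quad u\le(h-\e)_+\lesssim\sigma h,\quad\mu\lesssim(\e/\hat h)^2 .
\end{aligned}
\end{equation}

Given $X\in\mathcal K$, we drop the index $X$, write $y=x-X_j$ near $B_j$, and set
\begin{equation*}
 \varrho(x):=\operatorname{dist}(x,B),\qquad\Omega_\lambda:=\{\varrho>\lambda\}.
\end{equation*}
Fix a smooth nondecreasing $\omega$ with $\omega=0$ on $(-\infty,1]$ and $\omega=1$ on $[2,\infty)$, and let $\chi_j:=1-\omega((|y|-R_j)/r)$. Define the Lipschitz field $\xi$ by
\begin{equation*}
 \xi:=-\frac y{R_j}\ \text{ in }B_j,\qquad
 \xi:=-\Bigl(1-\frac{\eta\varrho}{R_j}\Bigr)\chi_j\frac y{|y|}\ \text{ in }A_j:=\{R_j<|y|<R_j+2r\},
\end{equation*}
and $\xi:=0$ elsewhere. The constant $\eta\in(0,1/2)$ depends only on $d$ and is chosen in Section \ref{S:coer}. Note that $\xi=\nabla\bar h$ in $B$, and that $1-|\xi|$ is comparable to $\varrho$ in $\Omega$. The {\sf relative energy} is
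\begin{equation*}
 \mathcal E:=\int|G|^2+\int_{\{h<\e\}}W+\int\sigma^2\varrho,\qquad G:=\nabla h-\sigma(h)\,\xi .
\end{equation*}
We record that
\begin{equation}\label{gradu}
 \nabla u=\sigma G+\sigma^2\xi,\qquad\int_\Omega W\lesssim\mathcal E+\mathcal E^{1/2},
\end{equation}
where the inequality follows by splitting $\Omega$ at $\varrho=\mathcal E^{1/2}$.

A true droplet may protrude beyond $B_j$, so we flatten the pressure $\bar p$ in a collar. Let $\tilde p:=P_j+\omega(\varrho/\lambda)(\bar p-P_j)$ near $B_j$, and $\tilde p:=\bar p$ where $\varrho\geq2\lambda$. Then $\tilde p$ is smooth in $(x,X)$, lies between $\min P_j$ and $\max P_j$, and
\begin{equation}\label{ptilde}
 |\nabla\tilde p|+|\partial_X\tilde p|\lesssim1_{\Omega_\lambda},\qquad
 |\Delta\tilde p|\lesssim\lambda^{-1}1_{\{\lambda<\varrho<2\lambda\}} .
\end{equation}
Finally, set
\begin{equation*}
 \mathcal H:=E(h)-\int\tilde p\,(h-\e)-\mathcal G_\e,\qquad m_j:=\int\chi_j\,(h-\e).
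\end{equation*}

Let $A$ be a constant, to be fixed in Section \ref{S:law}; implicit constants may depend on it. We say that $h\in H^1$ is {\sf close to} $X\in\mathcal K$ if, for all $j$,
\begin{equation}\label{bary}
 \int\chi_j\,y\,(h-\e)=0
\end{equation}
and
\begin{equation}\label{close}
 \|h-\bar h\|_{L^2}\le\sqrt\e,\qquad|m_j-M_j|\le A\delta,\qquad\mathcal H\le A\delta^2 .
\end{equation}

\begin{proposition}\label{coer}
If $h$ is close to $X$, then
\begin{equation*}
 \mathcal E+\|h-\bar h\|_{L^2}^2+\|u\|_{L^1(\Omega)}+|\mathcal H|\lesssim\delta^2,\qquad
 \int_B\frac\e{\hat h}\lesssim\ell\delta .
\end{equation*}
\end{proposition}

The proof is postponed to Section \ref{S:coer}. By \eqref{elem} and \eqref{gradu}, the proposition also gives
\begin{equation}\label{L1}
 \|h-\e\|_{L^1(\Omega)}\lesssim\delta^2+\e\sqrt\delta\lesssim\e\sqrt\delta .
\end{equation}

\subsection*{The liquid outside the droplets}
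The weight $\varrho$ in $\mathcal E$ only yields $\int_{\Omega_\lambda}W\lesssim\delta^2/\lambda$. The next lemma removes the factor $1/\lambda$. We use the contact line profile $k(z):=\e K(z/\e)$, where $K'=\sqrt{2U(K)}$ and $K(0)=2$. It is an increasing bijection of $\R$ onto $(\e,\infty)$, with $k'=\sigma(k)$ and $k'(z)\lesssim e^{cz/\e}$ for $z\le0$ and some $c>0$.

\begin{lemma}\label{conf}
If $h$ is close to $X$, then
\begin{gather}
 \int_{\Omega_\lambda}|\nabla h|^2+W\lesssim\delta^2,\qquad
 |\Omega_\lambda\cap\{h\geq2\e\}|\lesssim\delta^2,\qquad
 \int_{\Omega_\lambda\cap\{h\geq2\e\}}h\lesssim\delta^3,\label{c1}\\
 \|h-\e\|_{L^1(\Omega_\lambda)}\lesssim\e\delta,\qquad\|h-\e\|_{L^2(\Omega_\lambda)}\lesssim\delta^2,\label{c2}\\
 \int_{\Omega_\lambda}\frac{(h^3-\e^3)^2}{h^3}\lesssim\e^3\lambda,\qquad\int_{\Omega_\lambda}h^3\lesssim\e^3 .\label{c3}
\end{gather}
\end{lemma}

\begin{proof}
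Let $\phi:=k^{-1}(\max\{h,2\e\})\geq0$. By {\bf H2}, $|\phi-h|\lesssim\e$. In $B\cap\{\phi>\bar h\}$ we have $h>2\e$ and $\nabla(\phi-\bar h)=G/\sigma$. Therefore $(\phi-\bar h)_+$ extends from $B$ to a function $V$ on $\T$ with $\|V\|_{H^1}\lesssim\delta$.

In $\Omega$ put $h_1:=k(V-\varrho/2)$ and $g:=(\Phi(h)-\Phi(h_1))_+$. Then $0\le g\le u$, and $g=0$ on $\partial\Omega$. On the set $\{g>0\}=\{h>h_1\}$ we have $\sigma(h_1)\le\sigma(h)$, whence
\begin{align*}
 \xi\cdot\nabla g&=\sigma\,\xi\cdot G+\sigma^2|\xi|^2-\sigma(h_1)^2\,\xi\cdot(\nabla V-\tfrac12\nabla\varrho)\\
 &\geq\tfrac14\sigma^2-C\bigl(\sigma^2\varrho+|G|^2+|\nabla V|^2\bigr).
\end{align*}
Since $\int_\Omega\xi\cdot\nabla g=-\int_\Omega g\dv\xi\lesssim\delta^2$, we obtain $\int_{\Omega\cap\{h>h_1\}}\sigma^2\lesssim\delta^2$.

At a point of $\Omega_\lambda$ where $h\le h_1$, either $V>\lambda/4$ or $\sigma\le k'(-\lambda/4)\lesssim e^{-c\lambda/4\e}$. The set $\{V>\lambda/4\}$ has measure at most $(4/\lambda)^n\|V\|_{L^n}^n\le C_n\theta^n$, which is $O(\delta^2)$ for large $n$. Hence $\int_{\Omega_\lambda}\sigma^2\lesssim\delta^2$, and the first two bounds in \eqref{c1} follow.

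By \eqref{gradu}, $\|u\|_{W^{1,1}(\Omega_\lambda)}\lesssim\delta^2$ and $\|\nabla u\|_{L^2(\Omega_\lambda)}\lesssim\delta$. The Sobolev constants of $\Omega_\lambda$ are uniform, so $\|u\|_{L^2(\Omega_\lambda)}\lesssim\delta^2$ and $\|u\|_{L^3(\Omega_\lambda)}^3\lesssim\delta^5$. The remaining bounds follow from \eqref{elem}, treating $\{h<2\e\}$ and $\{h\geq2\e\}$ separately. For \eqref{c3}, note that $(h^3-\e^3)^2h^{-3}\lesssim\e^3W+u^3$ and $\delta^5\le\lambda^5=\e^3\lambda$.
\end{proof}

\subsection*{The pressure and the force exerted by the film}
In the next two lemmas $h$ is close to $X$, and in addition $h\in H^2$, $\min h>0$ and $p\in H^1$. We set
\begin{equation*}
 q:=p-\tilde p,\qquad D:=\int h^3|\nabla q|^2,\qquad\Lambda:=1+\frac{\sqrt D}{\e\delta}.
\end{equation*}
Along the evolution, $\Lambda^2$ will turn out to be bounded on time average.

\begin{lemma}\label{press}
We have $\|q\|_{L^2}\lesssim\e^{-1/2}\delta\Lambda$ and $\|q\|_{W^{1,1}(\{\varrho<2\lambda\})}\lesssim\e^{-1/8}\delta\Lambda$.
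\end{lemma}

\begin{proof}
By {\bf H3}, $h^{-3}\lesssim\e^{-3}(\e/\hat h+W1_{\{h<\e\}})$. So Proposition \ref{coer} gives $\int h^{-3}\lesssim\e^{-3}$ and $\int_{\{\varrho<2\lambda\}}h^{-3}\lesssim\e^{-3}\lambda$. By the Cauchy--Schwarz inequality, $\|\nabla q\|_{L^1}\lesssim\e^{-1/2}\delta\Lambda$ and $\|\nabla q\|_{L^1(\{\varrho<2\lambda\})}\lesssim\e^{-1/8}\delta\Lambda$. In view of the Poincar\'e and Sobolev inequalities, it is enough to show that a weighted mean of $q$ on each $B_j$ is $O(\delta)$.

Let $\varphi\geq0$ be a fixed bump function supported in $\{|y|<R_j/2\}$, and let $\tau=\omega(8h/R_j)$. On the support of $\varphi$ we have $\bar h\geq3R_j/8$. Thus the part $\Sigma$ of this support where $h<R_j/4$ has measure $O(\delta^2)$, and $\int_\Sigma|\nabla h|^2\lesssim\delta^2$. Also $\tau|W'|\lesssim\e^2$, and $1-\sigma\lesssim\e^2$ outside $\Sigma$. Therefore
\begin{equation*}
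 \int\varphi\tau q=\int\nabla(\varphi\tau)\cdot\nabla h+\int\varphi\tau(W'-P_j)
 =\int\nabla\varphi\cdot\xi-P_j\int\varphi+O(\delta).
\end{equation*}
The two integrals on the right cancel, because $\dv\xi=-P_j$. Since $\int\varphi\tau\gtrsim1$, the proof is complete.
\end{proof}

\begin{lemma}\label{film}
We have $\|h-\e\|_{L^1(\Omega_\lambda)}\lesssim\e^2\Lambda$ and
\begin{equation*}
 \Bigl|\int\chi_j\,(h-\e)\,\nabla q\Bigr|\lesssim\e^2\theta\Lambda^2 .
\end{equation*}
\end{lemma}

\begin{proof}
Let $h_*(x)$ be the solution near $\e$ of $W'(h_*)=\tilde p(x)$. Then $h_*>\e$ and $|h_*-\e|+|\nabla h_*|\lesssim\e^2$. Put
\begin{equation*}
 w:=h-h_*,\qquad\mathcal W:=W(h)-W(h_*)-\tilde p\,w,\qquad\omega_*:=\omega(\varrho/\sqrt\e).
\end{equation*}
By {\bf H1} and {\bf H3},
\begin{equation}\label{mono}
 (W'(h)-\tilde p)\,w\gtrsim\e^{-2}w^2+|\mathcal W|\qquad\text{where }h<3\e .
\end{equation}
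Where $h\geq3\e$, we have $(W'(h)-\tilde p)w\geq-Ch$ and $|\mathcal W|\lesssim1+h$. We use repeatedly that $\delta\|q\|_{L^2}\lesssim\e\theta^2\Lambda$, $\delta^2/\sqrt\e=\e\theta^2$ and $\delta^3+\e^2\delta\lesssim\e^2\theta^2$.
\vskip.15cm

{\it 1. The set where $h\geq3\e$.}
Let $\tau:=\min\{(h-2\e)_+/\e,1\}$. Multiplying the definition of $p$ by $\omega_*\tau$ and using \eqref{c1}, we get
\begin{equation*}
 \int\omega_*\bigl(\e|\nabla\tau|^2+\tau W'\bigr)=\int\omega_*\tau p-\int\tau\,\nabla\omega_*\cdot\nabla h
 \lesssim\delta\|q\|_{L^2}+\frac{\delta^2}{\sqrt\e}\lesssim\e\theta^2\Lambda .
\end{equation*}
Here $\tau W'\geq0$, and $W'\gtrsim1/\e$ where $0<\tau<1$. So the left-hand side controls $\int\omega_*|\nabla\tau^{3/2}|$. By \eqref{c1} again, $\|\omega_*\tau^{3/2}\|_{W^{1,1}}\lesssim\e\theta^2\Lambda$, and the Sobolev inequality gives
\begin{equation}\label{wet}
 \int_{\{h\geq3\e\}}\omega_*^2\lesssim\e^2\theta^4\Lambda^2 .
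\end{equation}

{\it 2. The energy of the film.}
Multiplying $q=-\Delta h+W'(h)-\tilde p$ by $\omega_*^2w$, we obtain
\begin{equation*}
 \int|\nabla(\omega_*w)|^2+\omega_*^2(W'-\tilde p)w=\int\omega_*^2qw+w^2|\nabla\omega_*|^2-\nabla h_*\cdot\nabla(\omega_*^2w).
\end{equation*}
By Lemma \ref{conf}, the last two terms contribute $O(\delta^4/\e+\e^2\delta)$. Hence, by \eqref{mono} and \eqref{c1},
\begin{equation*}
 Q:=\int|\nabla(\omega_*w)|^2+\int_{\{h<3\e\}}\omega_*^2\bigl(\e^{-2}w^2+|\mathcal W|\bigr)
 \lesssim\|q\|_{L^2}\|\omega_*w\|_{L^2}+\e^2\theta^2 .
\end{equation*}
Now $\omega_*|w|\le\omega_*\min\{|w|,2\e\}+(\omega_*w-2\e)_+$. The first summand is $O(\e\delta)$ in $L^2$ by \eqref{c1}. The second vanishes outside a set of measure $O(\delta^2)$, so by the embedding $W^{1,1}\subset L^2$ it is $O(\delta\sqrt Q)$ in $L^2$. Thus $\|q\|_{L^2}\|\omega_*w\|_{L^2}\lesssim\e\theta^2\Lambda(\e+\sqrt Q)$, and we conclude that
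\begin{equation}\label{Q}
 Q+\|q\|_{L^2}\|\omega_*w\|_{L^2}\lesssim\e^2\theta^2\Lambda^2 .
\end{equation}
Split $\Omega_\lambda$ into the part where $h\geq3\e$, the remaining part where $\varrho<2\sqrt\e$, and the rest. Then
\begin{equation}\label{w1}
 \|w\|_{L^1(\Omega_\lambda)}\lesssim\delta^3+\e^{1/4}\,\e\delta+\e\sqrt Q\lesssim\e^2\theta\Lambda,
\end{equation}
which proves the first assertion.
\vskip.15cm

{\it 3. The force.}
Since $\nabla\mathcal W=(W'(h)-\tilde p)\nabla h-w\nabla\tilde p$, integration by parts gives
\begin{align*}
 -\int\chi_j(h-\e)\nabla q&=\int q(h-\e)\nabla\chi_j+\int\chi_j\,q\,\nabla h\\
 &=\int\bigl(q(h-\e)-\tfrac12|\nabla h|^2-\mathcal W\bigr)\nabla\chi_j+(\nabla\chi_j\cdot\nabla h)\nabla h+\chi_jw\nabla\tilde p .
\end{align*}
On the support of $\nabla\chi_j$ we have $\omega_*=1$. So the terms containing $\nabla\chi_j$ are $O(\e^2\theta^2\Lambda^2)$, by \eqref{wet}, \eqref{Q}, \eqref{c1} and $\e^2\|q\|_{L^2}\lesssim\e^2\theta^2\Lambda$. The last term is bounded by \eqref{w1}.
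\end{proof}

\section{Derivation of the laws of motion}\label{S:law}

The equation for $X_j$ will be obtained by testing \eqref{tfe} with $(e\cdot y)f(h)$, where $e$ is a unit vector. We want $h^3$ times the gradient of this function to be close to a multiple of $(h-\e)e$, up to a divergence-free field. This leads to the ordinary differential equation \eqref{ode} below.

\begin{lemma}\label{test}
Given $R>0$, there is a Lipschitz function $f$ on $(0,\infty)$, constant on $(0,\e]$, with the following properties. Set $S(h):=\int_\e^hs^3f'(s)\,ds$ and $F(h):=\int_\e^hf(s)\,ds$. Then $\e f(\e)=\kappa+O(\e\ell)$ and, for $h>\e$,
\begin{equation}\label{fb}
 h|f|+h^2|f'|\lesssim1,\qquad\sigma S'=-(h-\e)+O(h^2).
\end{equation}
For $\e<h\le2R/3$,
\begin{equation}\label{ode}
 h^3f+(d-1)S-(R-2h)\,\sigma S'=R(h-\e)+O(\e h).
\end{equation}
Finally, the mean value of $F\bigl(\e+(R^2-|y|^2)/2R\bigr)$ on $\{|y|<R\}$ is $\log(R/\e)+c_*+O(\e\ell)$.
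\end{lemma}

\begin{proof}
For $h\geq\e$ we take $f=f_0+f_1$, where
\begin{equation*}
 f_0(h):=\int_h^\infty\frac{s-\e}{s^3\sigma(s)}\,ds .
\end{equation*}
We have $f_0(\e)=\kappa/\e$ and $\sigma h^3f_0'=-(h-\e)$. By {\bf H1} and {\bf H2}, $(s-\e)/\sigma(s)=s+O(\e)$. Hence $h^3f_0=h^2+O(\e h)$ and $\int_\e^hs^3f_0'=-h^2/2+O(\e h)$. So the contribution of $f_0$ to the left-hand side of \eqref{ode} is
\begin{equation*}
 R(h-\e)-\tfrac{d+1}2h^2+O(\e h).
\end{equation*}

To cancel the quadratic term, we look for $f_1$ with $|f_1'|\lesssim1/h$ and
\begin{equation}\label{f1}
 h^3f_1+(d-1)\int_0^hs^3f_1'\,ds-(R-2h)h^3f_1'=\tfrac{d+1}2h^2,\qquad0<h\le2R/3 .
\end{equation}
Write $f_1=g(z)/R$ with $z=1-2h/R$. Both sides of \eqref{f1} vanish at $h=0$, and the differentiated equation reads
\begin{equation*}
 3g+6zg'-(d+2)(1-z)g'-2z(1-z)g''=\frac{2(d+1)}{1-z}.
\end{equation*}
For $g=\sum b_nz^n$, this is the recursion
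\begin{equation*}
 b_n=\frac{(n+1)(2n+d+2)\,b_{n+1}+2(d+1)}{2n^2+(d+6)n+3}.
\end{equation*}
If $0\le b_{n+1}\le6/(n+2)$, then $0\le b_n\le6(2n+3)/(2n^2+5n+3)=6/(n+1)$. Solve the recursion backwards from $b_m=0$. The resulting values increase with $m$, and their limit is a solution with $0\le b_n\le6/(n+1)$. Thus $g$ is analytic for $|z|<1$, with $|g'|\le6/(1-|z|)$. We continue $f_1$ smoothly beyond $2R/3$, so that it vanishes for $h\geq3R/4$.

Then $|f_1|\lesssim1+|\log h|$, and \eqref{fb} and the value of $f(\e)$ follow. So does \eqref{ode}, because $(1-\sigma)h^3f_1'=O(\e^2)$ and $\int_0^\e s^3f_1'=O(\e^3)$.

By scaling, $\int_\e^hf_0=\log(h/\e)+c_0+O(\e/h)$, where $c_0$ depends only on $U$. Also $\int_\e^hf_1=\frac12\int_{1-2h/R}^1g+O(\e\ell)$ for $h\le2R/3$. Averaging, we get the last assertion with
\begin{equation}\label{cstar}
 c_*:=c_0+\frac1{|B(0,1)|}\int_{B(0,1)}\Bigl(\log\frac{1-|y|^2}2+\frac12\int_{|y|^2}^1g(z)\,dz\Bigr)dy .
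\end{equation}
\end{proof}

Fix $j$ and a unit vector $e$. Take $f$ from Lemma \ref{test} with $R=R_j$, and set
\begin{equation*}
 \zeta:=\chi_j\,e\cdot y,\qquad\psi:=\zeta f(h),\qquad\gamma_j:=\int_{B_j}F(\e+\bar h).
\end{equation*}

\begin{lemma}\label{proj}
If $h$ is close to $X$, then
\begin{equation}\label{p1}
 \Bigl|\int\zeta F(h)\Bigr|+\Bigl|\int F(h)\nabla\zeta-\gamma_je\Bigr|\lesssim\ell\,\delta\,\e^{-1/2}.
\end{equation}
If in addition $h\in H^2$, $\min h>0$ and $p\in H^1$, then
\begin{equation}\label{p2}
 -\int h^3\nabla\psi\cdot\nabla p=\kappa\,\e^2|B_j|\,e\cdot\mathcal V_j(X)+O(\e^2\theta\Lambda^2).
\end{equation}
\end{lemma}

\begin{proof}
In $B_j$ we have
\begin{equation*}
 |F(h)-F(\e+\bar h)|\lesssim\ell\,\frac{|h-\e-\bar h|}{\e+\bar h}.
\end{equation*}
Indeed, if $h\geq(\e+\bar h)/2$ this follows from $|f|\lesssim1/\hat h$, and otherwise both values of $F$ are $O(\ell)$. Since $\int_{B_j}(\e+\bar h)^{-2}\lesssim1/\e$, the right-hand side is $O(\ell\delta\e^{-1/2})$ in $L^1(B_j)$. In $\Omega$, $|F(h)|\lesssim|h-\e|/\e$, whose integral is $O(\sqrt\delta)=O(\delta\e^{-1/2})$ by \eqref{L1}. As $F(\e+\bar h)$ is radial in $B_j$ and zero in $\Omega$, \eqref{p1} follows. For \eqref{p2} we split $p=\tilde p+q$.
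\vskip.15cm

{\it 1. The contribution of $\tilde p$.}
Since $h^3\nabla\psi=h^3f\nabla\zeta+\zeta\nabla S(h)$,
\begin{equation*}
 \int h^3\nabla\psi\cdot\nabla\tilde p=\int h^3f\,\nabla\zeta\cdot\nabla\tilde p-\int S\dv(\zeta\nabla\tilde p).
\end{equation*}
By \eqref{fb}, $|S|+|h^3f(h)-\e^3f(\e)|\lesssim\hat h|h-\e|$. By \eqref{c2}, the integral of this quantity on $\Omega_\lambda$ is $O(\e^2\delta+\delta^4)=O(\e^2\delta)$. Using \eqref{ptilde}, we find
\begin{equation*}
 \int h^3\nabla\psi\cdot\nabla\tilde p=\kappa\e^2\int\nabla\zeta\cdot\nabla\tilde p+O(\e^2\theta).
\end{equation*}
Because $\Delta\zeta=0$ wherever $\tilde p\neq\bar p$, the last integral equals $\int_\Omega\nabla\zeta\cdot\nabla\bar p=-|B_j|\,e\cdot\mathcal V_j$.
\vskip.15cm

{\it 2. The contribution of $q$.}
Define $Z_i:=\sum_k\partial_k\bigl[\chi_jS(h)(e_iy_k-y_ie_k)\bigr]$. The field $Z$ is in $L^2$ and is divergence-free, so $\int Z\cdot\nabla q=0$. We claim that the remainder
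\begin{equation*}
 \mathbf R:=h^3\nabla\psi+Z-R\chi_j(h-\e)e\qquad\text{satisfies}\qquad\int\frac{|\mathbf R|^2}{h^3}\lesssim\frac{\delta^2}\e .
\end{equation*}
Where $h\le\e$ we have $Z=0$ and $|\mathbf R|^2h^{-3}\lesssim\e+W/\e$, by \eqref{elem}. Where $h>\e$,
\begin{align*}
 h^3\nabla\psi+Z={}&\chi_jS'\bigl[(e\cdot y)\nabla h+(y\cdot\nabla h)e-(e\cdot\nabla h)y\bigr]+h^3f\nabla\zeta\\
 &+(d-1)\chi_jSe+S\bigl[(y\cdot\nabla\chi_j)e-(e\cdot\nabla\chi_j)y\bigr].
\end{align*}
Insert $\nabla h=\sigma\xi+G$. As $\xi$ is parallel to $y$ and $|S'|\lesssim h$, the first term is $\chi_j\sigma S'(y\cdot\xi)e+O(h|G|)$.

In $B_j$ we have $\nabla\zeta=e$ and $y\cdot\xi=-(R-2\bar h)$. If $h\le2R/3$, then \eqref{ode} gives $|\mathbf R|\lesssim h(|G|+|h-\bar h|+\e)$. If $h>2R/3$, the same bound holds, because $|\mathbf R|\lesssim h|G|+h^2$ and $|h-\bar h|\geq h/4$.

In $A_j$ we have $\bar h=0$ and $y\cdot\xi=-R+O(\varrho)$, so \eqref{fb} gives $|\mathbf R|\lesssim h|G|+h^2+(h-\e)\varrho$. Outside $\overline{B_j\cup A_j}$, $\mathbf R=0$. In all cases,
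\begin{equation*}
 |\mathbf R|\lesssim h\bigl(|G|+|h-\bar h|+\e+\sigma\varrho\bigr)\qquad\text{where }h>\e,
\end{equation*}
and the claim follows from Proposition \ref{coer}. Together with Lemma \ref{film}, it yields
\begin{equation*}
 \Bigl|\int h^3\nabla\psi\cdot\nabla q\Bigr|\lesssim\delta\e^{-1/2}\sqrt D+\e^2\theta\Lambda^2\lesssim\e^2\theta\Lambda^2 .\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
{\it 1. Choice of the centres.}
The left-hand side of \eqref{bary} vanishes for $h=\bar h_X$, and its derivative with respect to $X_j$ is $-M_jI+O(\|h-\bar h_X\|_{L^2}+\e)$. By the implicit function theorem, there is $X(0)$ with $|X(0)-X^0|\lesssim\delta$ such that \eqref{bary} holds at $t=0$. It continues to an absolutely continuous curve satisfying \eqref{bary}, as long as $X\in\mathcal K$ and $\|h-\bar h_X\|_{L^2}\le\sqrt\e$.

Since $\delta\ll\lambda$, the function $\tilde p_{X(0)}-\bar p_{X^0}$ vanishes on the support of $\bar h_{X^0}$. Its $L^2$ norm is $O(\lambda^{3/2}+\delta)=O(\delta)$. So \eqref{data} allows us to fix $A$, independent of $\e$, with
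\begin{equation*}
 |m_j(0)-M_j|\le A\delta/2,\qquad\mathcal H(0)\le A\delta^2/2 .
\end{equation*}
By \eqref{ei}, $\mathcal H(t)$ is bounded above by the absolutely continuous function
\begin{equation*}
 \mathcal H^*(t):=E(h_0)-\int_0^t\!\!\int h^3|\nabla p|^2-\int\tilde p_{X(t)}(h(t)-\e)-\mathcal G_\e .
\end{equation*}
Let $t_*\in(0,T_\e]$ be the largest time up to which $X\in\mathcal K$ and \eqref{close} holds with $\mathcal H^*$ in place of $\mathcal H$. For $t\le t_*$, $h(t)$ is close to $X(t)$, and all the preceding lemmas apply for a.e.\ such $t$. Differentiating \eqref{bary}, and using \eqref{ptilde} and \eqref{c3}, we get
\begin{equation}\label{speed}
 |\dot X|\lesssim\int h^3|\nabla p|\lesssim\sqrt D+\e^3\lesssim\e\delta\Lambda .
\end{equation}

{\it 2. The energy estimate.}
From the equation,
\begin{equation*}
 \frac{d\mathcal H^*}{dt}+D=\e^3\int q\,\Delta\tilde p-\int(h^3-\e^3)\nabla\tilde p\cdot\nabla q-\int(h-\e)\,\partial_X\tilde p\cdot\dot X .
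\end{equation*}
By \eqref{ptilde}, the trace inequality on the spheres $|y|=\text{const}$, and Lemma \ref{press}, the first term is $O(\e^{23/8}\delta\Lambda)$. By \eqref{c3}, the second is $O((\e^3\lambda D)^{1/2})=O(\e^{23/8}\delta\Lambda)$. By Lemma \ref{film} and \eqref{speed}, the third is $O(\e^3\delta\Lambda^2)$. Now
\begin{equation*}
 \e^{23/8}\delta\Lambda^2\le2\e^{23/8}\delta+2\e^{7/8-\alpha}D,\qquad\e^{23/8}\delta\,T_\e=T\ell\,\e^{7/8-\alpha}\delta^2 .
\end{equation*}
Since $\alpha<7/8$, we obtain
\begin{equation}\label{en}
 \mathcal H^*(t)+\frac12\int_0^tD\le\frac A2\delta^2+o(\delta^2),\qquad t\le t_* .
\end{equation}
By Proposition \ref{coer}, $\mathcal H^*\geq\mathcal H\geq-C\delta^2$. Hence $\int_0^{t_*}D\lesssim\delta^2$ and
\begin{equation}\label{avg}
 \int_0^{t_*}\Lambda^2\,dt\lesssim\ell\,\e^{-2}.
\end{equation}

{\it 3. The masses.}
We have
\begin{equation*}
 \dot m_j=-\int h^3\nabla\chi_j\cdot\nabla\bar p-\int h^3\nabla\chi_j\cdot\nabla q-\dot X_j\cdot\int(h-\e)\nabla\chi_j .
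\end{equation*}
By \eqref{c3}, $\int_{\Omega_\lambda}|h^3-\e^3|\lesssim\e^3\sqrt\lambda$, so the first term is $\e^3\mathcal Q_j(X)+O(\e^3\sqrt\lambda)$. The second is $O(\e^{3/2}\sqrt D)$ by \eqref{c3}, and the third is $O(\e^2\delta^2\Lambda)$ by \eqref{c2} and \eqref{speed}. Thus
\begin{equation*}
 \dot m_j=\e^3\mathcal Q_j(X)+O(\e^3\theta\Lambda).
\end{equation*}
By \eqref{L1}, $\mathfrak m_j=m_j+\e|B_j|+O(\e\theta)$. Integrating and using \eqref{avg}, we get \eqref{res2} for $t\le t_*$, and also $|m_j(t)-m_j(0)|\lesssim\e\ell=o(\delta)$.
\vskip.15cm

{\it 4. The positions.}
Let $I(t):=\int\zeta F(h)$. By \eqref{chain},
\begin{equation*}
 \dot I=-\dot X_j\cdot\int F(h)\nabla\zeta-\int h^3\nabla\psi\cdot\nabla p .
\end{equation*}
By \eqref{speed}, $\ell\delta\e^{-1/2}|\dot X|\lesssim\e^2\ell\theta^2\Lambda$. So Lemma \ref{proj} gives
\begin{equation*}
 \gamma_j\,e\cdot\dot X_j=\kappa\e^2|B_j|\,e\cdot\mathcal V_j(X)-\dot I+O(\e^2\theta\Lambda^2),\qquad|I|\lesssim\ell\theta .
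\end{equation*}
Recall that $\gamma_j=|B_j|(\log(R_j/\e)+c_*+O(\e\ell))$ and that $e$ is arbitrary. Integrating and using \eqref{avg}, we obtain
\begin{equation*}
 X_j(t)=X_j^0+\frac{\kappa\e^2}{\log(R_j/\e)+c_*}\int_0^t\mathcal V_j(X(s))\,ds+O(\theta).
\end{equation*}
As $\e^2T_\e/\ell=T$, Gronwall's lemma gives $|X-Y^\e|\lesssim\theta$ on $[0,t_*]$.
\vskip.15cm

{\it 5. Conclusion.}
At $t=t_*$, the point $X$ is interior to $\mathcal K$ by Step 4. The three inequalities defining $t_*$ are strict, by Proposition \ref{coer}, Step 3 and \eqref{en}, respectively. Hence $t_*=T_\e$, and \eqref{res1} and \eqref{res2} hold on the whole interval.
\end{proof}

\section{Coercivity of the relative energy}\label{S:coer}

It remains to prove Proposition \ref{coer}. We start from the identity
\begin{equation*}
 E(h)=\frac12\int|G|^2+\int_{\{h<\e\}}W+\frac12\int\sigma^2(1-|\xi|^2)-\int u\dv\xi .
\end{equation*}
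In $B_j$ we have $1-|\xi|^2=2\bar h/R_j$ and $\dv\xi=-P_j$. Moreover $u-(h-\e)=-\e c_1+\int_h^\infty(1-\sigma)$. By the definition of $\mathcal G_\e$, it follows that
\begin{equation}\label{id}
\begin{aligned}
 \mathcal H={}&\frac12\int|G|^2+\int_{\{h<\e\}}W+\frac12\int_\Omega\sigma^2(1-|\xi|^2)+\sum_jP_j\int_{B_j}\int_h^\infty(1-\sigma(s))\,ds\,dx\\
 &-\sum_j\frac1{R_j}\int_{B_j}\mu\bar h-\int_\Omega\bigl(u\dv\xi+\tilde p\,(h-\e)\bigr).
\end{aligned}
\end{equation}
The first line is nonnegative. The second line has the wrong sign and is of the same order. We will bound it by the boundary values of $v:=u-\bar h$, and then use the following spectral gap.

\begin{lemma}\label{stek}
Let $\mathbb B$ be the unit ball. There are $\beta<1$ and $C$ such that, for all $v\in H^1(\mathbb B)$,
\begin{equation*}
 \int_{\partial\mathbb B}v^2\le\beta\int_{\mathbb B}|\nabla v|^2+C\Bigl|\int_{\mathbb B}v\Bigr|^2+C\Bigl|\int_{\mathbb B}yv\Bigr|^2 .
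\end{equation*}
\end{lemma}

\begin{proof}
Subtracting the $L^2$ projection on affine functions, and increasing $\beta$ slightly, we may assume that the two moments vanish. Write $v=v_0+v_1$, with $v_0$ the spherical mean. This decomposition is orthogonal for both quadratic forms.

Since $\int_{\mathbb B}v_0=0$, we have $\int_{\partial\mathbb B}v_0=\int_{\mathbb B}y\cdot\nabla v_0$, whence $\int_{\partial\mathbb B}v_0^2\le\frac1{d+2}\int_{\mathbb B}|\nabla v_0|^2$. The first nonzero Steklov eigenvalue of $\mathbb B$ is $1$, so $\int_{\partial\mathbb B}v_1^2\le\int_{\mathbb B}|\nabla v_1|^2$, with equality only for linear functions. Nonzero linear functions are excluded by the vanishing of the first moment. As the trace operator is compact, the best constant $\beta$ is attained, and so $\beta<1$.
\end{proof}

We set $\beta':=(1+\beta)/2$, and choose $\eta\in(0,1/2)$ so that $(1+\eta)\beta'<1$.

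\begin{proof}[Proof of Proposition \ref{coer}]
Define
\begin{equation*}
 \mathcal N_j:=\int_{B_j}v^2+\sup_{R_j/2\le s\le R_j}\int_{|y|=s}v^2,\qquad
 \mathcal S:=\mathcal E+\sum_j\mathcal N_j+\delta^2 .
\end{equation*}
The symbol $o(\cdot)$ refers to $\e\to0$ and is uniform in $h$ and $X$.
\vskip.15cm

{\it 1. Preliminary bounds.}
By \eqref{elem}, $|u-h|\lesssim\e$ and $\mu u\lesssim\sigma\e^2/\hat h$. Since $\mu\bar h\le|v|+\mu u$, identity \eqref{id} and assumption \eqref{close} give
\begin{equation}\label{small}
 \mathcal E+\|v\|_{L^2}\lesssim\sqrt\e .
\end{equation}
From $\e+\bar h\le\hat h+|v|$ we get $\e/\hat h\le(\e+|v|)/(\e+\bar h)$. Integrating in polar coordinates,
\begin{equation}\label{dry}
 \int_{B_j}\frac\e{\hat h}\lesssim\ell\bigl(\e+\mathcal N_j^{1/2}\bigr),\qquad\text{and hence}\qquad\int_B\mu u=o(\mathcal S).
\end{equation}
Splitting $\Omega$ at $\varrho=\e$, we also find
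\begin{equation}\label{sig}
 \e\int_\Omega\sigma\lesssim\e^2+\e(\ell\mathcal E)^{1/2}=o(\mathcal S).
\end{equation}

{\it 2. The exterior region.}
For $g\in W^{1,1}(\Omega)$ we have the Hardy-type inequality
\begin{equation}\label{hardy}
 \|g\|_{L^1(\Omega)}+\|\varrho g\|_{L^2}\lesssim\|\varrho\nabla g\|_{L^1}+\|\varrho g\|_{L^1}.
\end{equation}
The bound on the first term follows from $\int_\Omega\dv(\varrho\,\xi|g|)=0$, since $\xi\cdot\nabla\varrho=-|\xi|$ and $1\le|\xi|+C\varrho$. The bound on the second follows from the Sobolev inequality for $\varrho g$.

By \eqref{gradu}, $\|\varrho\nabla u\|_{L^1}\lesssim\mathcal E$, $\|\nabla u\|_{L^2(\Omega)}\lesssim\mathcal E^{1/4}$ and $|\Omega\cap\{h\geq2\e\}|\lesssim\mathcal E^{1/2}$. Treating $\{h<2\e\}$ and $\{h\geq2\e\}$ separately, we get $\|\varrho u\|_{L^1}\lesssim\e\mathcal E+\mathcal E^{1/4}\|\varrho u\|_{L^2}$. By \eqref{small}, inequality \eqref{hardy} with $g=u$ then gives
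\begin{equation}\label{ext}
 \|u\|_{L^1(\Omega)}+\|\varrho u\|_{L^2}\lesssim\mathcal E,\qquad\|\varrho u\|_{L^1}=o(\mathcal S).
\end{equation}
With $g=u^2$ it gives $\|u\|_{L^2(\Omega)}^2\lesssim\|\varrho u\|_{L^2}\|u\|_{H^1(\Omega)}=o(\mathcal S)$. Now apply the divergence theorem to $\xi u^2/2$ in $A_j$. Using \eqref{gradu} and \eqref{sig}, we obtain
\begin{equation*}
 \int_{A_j}u|\xi|^2=\frac12\int_{\partial B_j}u^2+\int_{A_j}\Bigl(\mu u|\xi|^2-\frac12u^2\dv\xi-u\sigma\,\xi\cdot G\Bigr)
 =\frac12\int_{\partial B_j}v^2+o(\mathcal S).
\end{equation*}
In $A_j$ we have $\dv\xi+\tilde p=(1+\eta)|\xi|^2/R_j+O(\varrho)$, and in the rest of $\Omega$ this quantity is $O(\varrho)$. Also $h-\e\le u+C\e\sigma$. Therefore \eqref{id} yields, for some $c>0$,
\begin{equation}\label{mid}
 \mathcal H+o(\mathcal S)\geq\frac12\int|G|^2+\int_{\{h<\e\}}W+c\int\sigma^2\varrho-\frac{1+\eta}2\sum_j\mathcal B_j,
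\end{equation}
where
\begin{equation*}
 \mathcal B_j:=\frac1{R_j}\Bigl(\int_{\partial B_j}v^2+2\int_{B_j}\mu\bar h\Bigr).
\end{equation*}

{\it 3. The interior of a droplet.}
Let $\Gamma_j:=\int_{B_j}|G|^2$. We claim that
\begin{equation}\label{claim}
 \mathcal N_j\le C(\Gamma_j+\delta^2)+o(\mathcal S),\qquad\mathcal B_j\le\beta'\Gamma_j+C\delta^2+o(\mathcal S).
\end{equation}
Dividing $x$, $h$ and $\e$ by $R_j$, we may assume $R_j=1$. Then $\nabla v=\sigma G+\mu y$ in $B_j$. Let $a\in(0,1/4)$ and $B':=\{|y|<1-a\}$. Below, $C$ does not depend on $a$, whereas $o(\cdot)$ may.

At each point of $B'$, either $|v|\geq\bar h/2$ or $h\geq u\geq\bar h/2$. Hence $\mu\le C_a(\e^2+|v|^n)$ for $n=2,3$. With $n=2$, \eqref{small} gives $\|v\|_{H^1(B')}=o(1)$. With $n=3$ and $\|v\|_{L^3}^3\lesssim\|v\|_{L^2}^2\|v\|_{H^1}$, we then get
\begin{equation}\label{in1}
 \int_{B'}\mu=o(\mathcal S),\qquad\int_{B'}|\nabla v|^2\le\Gamma_j+o(\mathcal S).
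\end{equation}
By \eqref{bary}, \eqref{close} and \eqref{ext}, both $\int_{B_j}v$ and $\int_{B_j}yv$ are $O(\delta+\mathcal E)$. Thus
\begin{equation}\label{in2}
 \Bigl|\int_{B'}v\Bigr|^2+\Bigl|\int_{B'}yv\Bigr|^2\le C(\delta^2+a^2\mathcal N_j)+o(\mathcal S).
\end{equation}
Let $\varphi(s):=\int_{|z|=1}v(sz)^2\,dz$. Lemma \ref{stek}, rescaled to $B'$, has constant $\beta(1-a)^{2-d}\le\beta$. So \eqref{in1} and \eqref{in2} give
\begin{equation*}
 \varphi(1-a)\le\beta\Gamma_j+C(\delta^2+a^2\mathcal N_j)+o(\mathcal S).
\end{equation*}

To pass from $\partial B'$ to $\partial B_j$, we use $\mu v=\mu u-\mu\bar h$ and write
\begin{equation*}
 \frac12\varphi'(s)=\int_{|z|=1}\bigl(v\,\sigma\,G\cdot z+s\mu u-s\mu\bar h\bigr)(sz)\,dz .
\end{equation*}
The last term has the favourable sign. Integrate from $1-a$ to $s\le1$, and use \eqref{dry} and $\int_{B_j\setminus B'}v^2\le a\mathcal N_j$. This gives
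\begin{equation}\label{in3}
 \varphi(s)+2\int_{1-a<|y|<s}|y|^{2-d}\mu\bar h\le\beta\Gamma_j+C\sqrt a\,(\Gamma_j+\mathcal N_j)+C\delta^2+o(\mathcal S).
\end{equation}
By the Poincar\'e and trace inequalities in $B'$, together with \eqref{in1} and \eqref{in2},
\begin{equation*}
 \int_{B'}v^2+\sup_{1/2\le s\le1-a}\varphi(s)\le C(\Gamma_j+\delta^2+a^2\mathcal N_j)+o(\mathcal S).
\end{equation*}
Combining the last two estimates, $\mathcal N_j\le C(\Gamma_j+\delta^2+\sqrt a\,\mathcal N_j)+o(\mathcal S)$. For small $a$ this is the first bound in \eqref{claim}. Inserting it in \eqref{in3} with $s=1$, and using \eqref{in1}, we get
\begin{equation*}
 (1-a)\mathcal B_j\le(\beta+C\sqrt a)\Gamma_j+C\delta^2+o(\mathcal S).
\end{equation*}
Fixing $a$ small enough gives the second bound.
\vskip.15cm

{\it 4. Conclusion.}
Since $(1+\eta)\beta'<1$, estimates \eqref{mid} and \eqref{claim} give $c\,\mathcal S\le\mathcal H+C\delta^2+o(\mathcal S)$ for some $c>0$. As $\mathcal S$ is finite and $\mathcal H\le A\delta^2$, we conclude that $\mathcal S\lesssim\delta^2$ and $|\mathcal H|\lesssim\delta^2$. The remaining bounds follow from \eqref{dry}, \eqref{ext}, $\|u\|_{L^2(\Omega)}^2=o(\mathcal S)$ and $|u-h|\lesssim\e$.
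\end{proof}

Identity \eqref{id} also shows that the natural matched profiles are covered by Theorem \ref{thm}.

\begin{example}\label{ex:data}\rm
Let $k$ be the contact line profile of Section \ref{S:est}, and set
\begin{equation*}
 h_0:=k(\phi_0),\qquad\phi_0(x):=\max_j\frac{R_j^2-|x-X_j^0|^2}{2R_j}.
\end{equation*}
Then $|h_0-\bar h_{X^0}|\lesssim\e$, $h_0>\e$, and $G=\sigma(\nabla\phi_0-\xi)$. In $B$ we have $G=0$ and $\int_{h_0}^\infty(1-\sigma)\lesssim\e^2/(\e+\bar h)$. In $\Omega$ we have $|G|\lesssim\sigma\varrho$, $\sigma\lesssim e^{-c\varrho/\e}$ and $h_0-\e\lesssim\e\sigma$. Formula \eqref{id} holds as well with $\bar p$ in place of $\tilde p$, and it gives
\begin{equation*}
 E(h_0)-\int\bar p_{X^0}(h_0-\e)\le\mathcal G_\e+C\e^2\log(1/\e).
\end{equation*}
Hence \eqref{data} holds for every $\alpha<1$ when $\e$ is small.
\end{example}

\end{document}
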